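\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}

\begin{document}

\title{Geometries of Coxeter type\\ from bridges and coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We simplify Struyve's free constructions of geometries of Coxeter type, for diagrams without a subdiagram of type $\mathsf{A}_3$ and for a family containing $\mathsf{C}_n$ and $\mathsf{H}_4$. The first is reduced to one uniqueness statement, the second to a lemma on coverings of bipartite graphs. Combined with Kac--Moody buildings, this lemma also gives a thick geometry for every Coxeter diagram of finite rank.
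\end{abstract}

\section{Introduction}
A geometry of type $M$, in the sense of Tits~\cite{Tit:81}, has to resemble a building with Coxeter diagram $M$ only in its residues of rank 2. Tits announced that such geometries can be constructed freely when $M$ contains no $\mathsf{A}_3$, and Ronan~\cite{Ron:86} gave a free construction of buildings without spherical residues of rank 3. Answering a question from~\cite{Kra-Lyt:14}, Struyve~\cite{Str:15} proved the following two results.
\begin{itemize}
\item If $M$ has no subdiagram of type $\mathsf{A}_3$, then every geometry satisfying three conditions (F), (P) and (D), for instance the empty one, extends to a thick geometry of type $M$.
\item If $M$ is a linear diagram on $n\geq 3$ nodes with labels $3,\dots,3,m$, where $4\leq m<\infty$, then there is a thick geometry of type $M$ whose residues of type $\mathsf{A}_{n-1}$ are copies of a prescribed countably infinite projective space.
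\end{itemize}
We reprove these as Theorems~\ref{thm:A} and~\ref{thm:B}. Both proofs add paths to rank 2 residues, and the point in both is that a new path determines the residue it was added to.

For the first result we keep Struyve's three conditions and his way of attaching new vertices. The simplification lies in the verification. One operation both connects residues and lowers their diameter, and the case analysis of~\cite{Str:15} is replaced by a single uniqueness statement, which isolates his use of the hypothesis on $M$.

For the second result we change the method. In~\cite{Str:15} the recursion runs through infinite geometries of rank $n$, maintains six properties, and has an extension step with seven incidence rules. Ours runs through finite bipartite graphs, and the geometry is defined afterwards in one step. We begin with a geometry whose diagram lacks the edge labelled $m$, and replace one of its rank 2 truncations by a covering graph. The covering map takes over the role of Struyve's `precursors'. Nothing here depends on the shape of the diagram, so we also obtain a thick geometry of every Coxeter type of finite rank (Theorem~\ref{thm:C}). We know of no earlier statement of this last fact.

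Completing a graph to a generalized polygon by adding paths is due to Hall~\cite{Hal:43} and Tits~\cite{Tit:77}; our version is close to the one in~\cite{Pao-Qua:25}. Davis~\cite{Dav:09} uses covering spaces to change labels of the diagram of a building into $\infty$, and the gluing of Buekenhout, Huybrechts and Pasini~\cite{BHP:94} is a related way of assembling geometries from smaller ones. We do not revisit the application to Fra\"iss\'e limits at the end of~\cite{Str:15}.

Section~\ref{section:def} fixes terminology. Sections~\ref{section:A3} and~\ref{section:Cn} contain the two constructions and are independent of each other. Section~\ref{section:all} treats arbitrary diagrams; it is the only place where results from the literature are used.

\section{Definitions}\label{section:def}

\subsection{Geometries}
Let $I$ be a finite set. A \emph{geometry} over $I$ is a graph $\Gamma$ in which each vertex $v$ has a \emph{type} $\tau(v)\in I$, and each edge joins vertices of different types. Vertices joined by an edge are \emph{incident}. A \emph{subgeometry} is an induced subgraph, and a \emph{morphism} is a map preserving types and incidence.

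A \emph{flag} is a set $X$ of pairwise incident vertices. Its \emph{cotype} is $I\setminus\tau(X)$, and its \emph{corank} is the size of this set. A \emph{chamber} is a flag of corank 0. The \emph{residue} $\Gamma_X$ is the subgeometry on the vertices incident with all of $X$. For distinct $i,j\notin\tau(X)$ we write $\Gamma_X^{ij}$ for the part of $\Gamma_X$ of types $i$ and $j$, and we omit $X$ if it is empty.

\subsection{Rank 2 geometries}
For $2\leq m<\infty$, a \emph{generalized $m$-gon} is a geometry with two types that has diameter $m$, girth $2m$ and all valencies at least 3. For $m=2$ it is a complete bipartite graph. A generalized $\infty$-gon is a tree with all valencies at least 3.

Fix $3\leq m\leq\infty$ and a geometry $R$ with two types. A cycle is \emph{short} if its length is less than $2m$. A \emph{gap} is a pair of vertices that are at finite distance $m+1$ or lie in different components. A \emph{bridge} across a gap is a path added between these two vertices, with alternating types and new inner vertices. Its length is $m-1$ in the first case. In the second case it is 3 or 4, as the types of the ends dictate. Thus the ends of a bridge are distinct and not incident, and its length is at least 3 unless $m=3$.

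\begin{lemma}\label{lem:rank2}
\begin{enumerate}
\item[(i)] Adding a bridge to $R$ creates no short cycle.
\item[(ii)] Let $R$ be the union of an increasing chain of geometries. Suppose that each pair of vertices is inspected at arbitrarily late stages, and is bridged whenever it is found to be a gap. Then $R$ has no gaps.
\item[(iii)] If $R$ is nonempty, has no gaps and no short cycles, and has all valencies at least 3, then it is a generalized $m$-gon.
\end{enumerate}
\end{lemma}
\proof
(i) A bridge between different components lies on no cycle. A cycle through any other bridge has length at least $(m-1)+(m+1)$.

(ii) From some stage on, the distance between two given vertices equals their distance in $R$. If they formed a gap in $R$, a later bridge would lower it.

(iii) The graph is connected, which settles $m=\infty$. For finite $m$ the diameter is at most $m$. There is a path of length $m+1$, and by parity its ends are at distance at most $m-1$. So the girth is exactly $2m$, and opposite vertices of a $2m$-cycle are at distance $m$.
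\qed

\subsection{Geometries of type $M$}
Let $M$ be a Coxeter diagram over $I$ with labels $m_{ij}$. Distinct types $i,j$ are \emph{adjacent} if $m_{ij}\geq3$. A subdiagram of type $\mathsf{A}_3$ consists of types $i,j,h$ with $m_{ij}=m_{jh}=3$ and $m_{ih}=2$. A geometry is \emph{of type $M$} if
\begin{itemize}
\item every flag lies in a chamber, and every flag of corank 1 in at least three;
\item every flag of corank at least 2 has a connected residue;
\item the residue of every flag of cotype $\{i,j\}$ is a generalized $m_{ij}$-gon.
\end{itemize}
In particular, thickness and residual connectedness are part of the definition.

\section{Geometries without $\mathsf{A}_3$ subdiagrams}\label{section:A3}
In this section $M$ has no subdiagram of type $\mathsf{A}_3$. For adjacent types $i,j$, the gaps, bridges and short cycles of $\Gamma_X^{ij}$ are taken with respect to $m_{ij}$.

\subsection{Intermediate objects}
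Let $N(i,j)$ be the set of types outside $\{i,j\}$ that are adjacent to $i$ or $j$. We call a geometry $\Gamma$ \emph{admissible} if it satisfies the conditions of~\cite{Str:15}, which read as follows.
\begin{itemize}
\item[(F)] If $m_{ij}=2$, then $\Gamma^{ij}$ is complete bipartite.
\item[(P)] If $m_{ij}\geq3$ and $Y$ is a flag of type $N(i,j)$, then $\Gamma_Y^{ij}$ has no short cycle.
\item[(D)] If $m_{ij}\geq4$, then $\Gamma^{ij}$ has no 4-cycle.
\end{itemize}
A failure of one of these involves finitely many vertices. So the union of a chain of admissible geometries, each a subgeometry of the later ones, is admissible.

\subsection{Extension procedures}
Let $X$ be a flag of an admissible geometry $\Gamma$. We enlarge $\Gamma$ by adding either
\begin{itemize}
\item[(a)] one vertex of a type $i\notin\tau(X)$, or
\item[(b)] a bridge across a gap of $\Gamma_X^{ij}$, where $i,j\notin\tau(X)$ are adjacent.
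\end{itemize}
The new vertices are made incident with all of $X$, and with the vertices prescribed by (F). Call the result $\Gamma'$.

\begin{prop}\label{prop:ext}
The geometry $\Gamma'$ is admissible.
\end{prop}
\proof
Condition (F) holds by definition. A failure of (P) or (D) consists of a cycle $C$ on two adjacent types $k,l$, together with a flag $Y$ incident with all of $C$. Here $Y$ has type $N(k,l)$ in the case of (P), and we take $Y=\emptyset$ in the case of (D). As $\Gamma$ is admissible, $C\cup Y$ contains a new vertex $z$.

Say that two incident vertices are \emph{linked} if their types are adjacent. Every vertex of $C\cup Y$ is linked to two vertices of $C$ of the same type. The vertex added in (a) is linked only to vertices of $X$, so we are in case (b). There a new vertex is linked only to its two neighbours on the bridge and to vertices of $X$. Let $a,b$ be the neighbours of $z$ on the bridge. We claim:
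\begin{itemize}
\item[$(*)$] \emph{For each $h\in N(i,j)$, at most one vertex of type $h$ is incident with all of $a$, $z$ and $b$.}
\end{itemize}
If $h$ is adjacent to the type of a new vertex among $a,z,b$, then a vertex as in $(*)$ belongs to $X$, so it is unique. Otherwise $h$ is adjacent to $\tau(a)$ but not to $\tau(z)$, and both $a$ and $b$ are old. The bridge then has length 2, so $m_{ij}=3$. Since $M$ contains no $\mathsf{A}_3$ we have $m_{h,\tau(a)}\geq4$, and $(*)$ follows from (D) for $\Gamma$.

Suppose that $z\in Y$, say with $\tau(z)$ adjacent to $k$. The vertices of type $k$ on $C$ are all linked to $z$, so they are $a$ and $b$. Hence $C=(a,u,b,v)$, where $u$ and $v$ have type $l$. This type is adjacent to $\tau(a)$ and differs from $\tau(z)$, so it lies in $N(i,j)$. Now $u$ and $v$ contradict $(*)$.

So $z\in C$. It follows that $C$ contains the whole bridge and that $\{k,l\}=\{i,j\}$. If $m_{ij}\geq4$, the bridge has length at least 3 and its ends are distinct and not incident, so $C$ is not a 4-cycle. Thus the condition that fails is (P). By $(*)$, each vertex of $X$ with type in $N(i,j)$ belongs to $Y$. The other vertices of $X$ are incident with all of $C$ by (F). Hence $C$ lies in $\Gamma_X^{ij}$ with the bridge added, and by Lemma~\ref{lem:rank2}(i) it is not short. This is a contradiction.
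\qed

\subsection{Construction of a geometry of type $M$}
\begin{theorem}\label{thm:A}
If $M$ has no subdiagram of type $\mathsf{A}_3$, then every admissible geometry $\Gamma_0$, possibly empty, is a subgeometry of an admissible geometry of type $M$.
\end{theorem}
\proof
Given $\Gamma_r$, well-order all pairs $(X,i)$ and all tuples $(X,i,j,x,y)$, where $X$ is a flag of $\Gamma_r$, the types are as in (a) and (b) respectively, and $x,y\in(\Gamma_r)_X^{ij}$. Go through this list, taking unions at limit stages. For a pair apply (a). For a tuple apply (b) if $x,y$ is a gap at that moment. Call the outcome $\Gamma_{r+1}$. By Proposition~\ref{prop:ext}, the union $\Gamma$ of $\Gamma_0,\Gamma_1,\dots$ is admissible.

Let $X$ be a flag of $\Gamma$. By (a), its residue has infinitely many vertices of each type outside $\tau(X)$. This gives the requirement on chambers. It also shows that every $\Gamma_X^{ij}$ is nonempty and has infinite valencies. This graph is complete bipartite if $m_{ij}=2$, and has no gaps otherwise, by Lemma~\ref{lem:rank2}(ii). In either case it is connected. Every other vertex of $\Gamma_X$ is incident with one of its vertices, so $\Gamma_X$ is connected as well. Finally, if $X$ has cotype $\{i,j\}$, then $\Gamma_X$ is a generalized $m_{ij}$-gon, by (F) or by (P) and Lemma~\ref{lem:rank2}(iii).
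\qed

\emph{Remark.} The proof also works for infinite $I$. Let the number of rounds be a regular cardinal larger than $|I|$, so that every flag appears in some round. Condition (P) still passes to unions: the argument excluding $z\in Y$ shows that, once a cycle $C$ on types $k,l$ is present, no later vertex with type in $N(k,l)$ is incident with all of $C$.

\section{Geometries of type $\mathsf{C}_n$ and $\mathsf{H}_4$}\label{section:Cn}
Fix $4\leq m\leq\infty$. We show how to change a label 2 of a diagram into $m$, and then apply this to $\mathsf{A}_{n-1}\times\mathsf{A}_1$.

\subsection{Coverings of bipartite graphs}
A morphism $\pi\colon B\to G$ of rank 2 geometries is a \emph{covering} if it is surjective and maps the neighbours of each vertex $x$ bijectively onto those of $\pi(x)$. Preimages are regarded as induced subgraphs.

\begin{lemma}\label{lem:cover}
Let $G$ be a countable rank 2 geometry with a countable set of complete bipartite subgraphs, called \emph{sheets}. Suppose that each sheet has infinitely many vertices of both types, and that no path of length 3 lies in two sheets. Then there is a covering $\pi\colon B\to G$, with $B$ countable and without 4-cycles, such that the preimage of every sheet is a generalized $m$-gon.
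\end{lemma}
\proof
Consider finite geometries $B$ with a morphism $\pi\colon B\to G$ that is injective on the neighbours of each vertex, and such that no preimage of a sheet contains a short cycle. We extend these in three ways.
\begin{itemize}
\item[(1)] If $v\in G$ is not in $\pi(B)$, add an isolated vertex over $v$.
\item[(2)] If $v$ is a neighbour of $\pi(x)$ and no neighbour of $x$ lies over $v$, add a vertex over $v$ incident only with $x$.
\item[(3)] If $R$ is a sheet and $x,y$ is a gap of $\pi^{-1}(R)$, add a bridge. Send its new vertices to distinct vertices of $R\setminus\pi(B)$ of the right types.
\end{itemize}
Steps (1) and (2) create no cycles and preserve the conditions. Step (3) is possible because $B$ is finite, and yields a morphism because $R$ is complete bipartite. Each new vertex is alone in its fibre. As the bridge has length at least 3, no new vertex has two old neighbours, so $\pi$ stays injective on neighbours. In particular the first four vertices of the bridge map onto a path of length 3 in $R$. A new cycle contains the bridge, so $R$ is the only sheet over which it can lie, and then it is not short by Lemma~\ref{lem:rank2}(i). Moreover no new cycle has length 4, since the ends of the bridge are distinct and not incident.

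Use natural numbers as names for the vertices of $B$. There are then countably many data $v$, $(x,v)$ and $(R,x,y)$ for the three steps. List them so that each occurs infinitely often. Starting from the empty geometry, carry out each listed step that is applicable when its turn comes. The union is a covering by (1) and (2). So the preimage of a sheet is nonempty and has infinite valencies, and it is a generalized $m$-gon by Lemma~\ref{lem:rank2}(ii) and (iii).
\qed

\subsection{Adding an edge to the diagram}
A \emph{pencil} of a geometry is the vertex set of the residue of a flag of corank 1. We need the following property.
\begin{itemize}
\item[(L)] All pencils are infinite, and two distinct pencils share at most one vertex.
\end{itemize}

\begin{prop}\label{prop:edge}
Let $\Delta$ be a countable geometry of type $M'$ satisfying (L). Let $M$ arise from $M'$ by changing one label $m'_{ij}=2$ into $m$. Then there are a countable geometry $\Gamma$ of type $M$ and a morphism $\pi\colon\Gamma\to\Delta$ which maps $\Gamma_X$ isomorphically onto $\Delta_{\pi(X)}$ for every flag $X$ containing a vertex of type $i$ or $j$.
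\end{prop}
\proof
Put $G=\Delta^{ij}$, and take as sheets the subgraphs that occur as residues of flags of cotype $\{i,j\}$. A sheet is complete bipartite, and its two sides are pencils. A path of length 3 has two vertices on each side, so by (L) it lies in at most one sheet. Let $\pi\colon B\to G$ be as in Lemma~\ref{lem:cover}.

Define $\Gamma$ by replacing $G$ with $B$. That is, keep the vertices of $\Delta$ outside $G$, extend $\pi$ to them by the identity, and let two vertices that are not both in $B$ be incident exactly when their images are.

Let $x\in B$. As $\pi$ is a covering on $B$, it maps the residue of $x$ bijectively onto that of $\pi(x)$. This is an isomorphism, since only one of the types $i,j$ occurs there. Hence $\Gamma_X\cong\Delta_{\pi(X)}$ for every flag $X$ meeting $B$, and such flags inherit from $\Delta$ all that is required in a geometry of type $M$.

A flag $X$ not meeting $B$ is a flag of $\Delta$, and $\Gamma_X=\pi^{-1}(\Delta_X)$. If $X$ has cotype $\{i,j\}$, this is a generalized $m$-gon. In general $X$ extends to a flag of that cotype, and so to a chamber of $\Gamma$. It remains to see that $\Gamma_X$ is connected. Since $\Delta_X$ is connected and each of its edges lifts, it suffices that the fibre over each $v\in\Delta_X$ lies in one component of $\Gamma_X$. If $v\notin G$, the fibre is a single vertex. If $v\in G$, choose a flag $Y\supseteq X$ of cotype $\{i,j\}$ incident with $v$. The fibre then lies in the generalized $m$-gon $\Gamma_Y\subseteq\Gamma_X$.
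\qed

\subsection{Construction of a geometry of type $M$}
Let $n\geq3$, and let $M$ be the diagram over $\{1,\dots,n\}$ with $m_{k,k+1}=3$ for $k\leq n-2$, with $m_{n-1,n}=m$, and with all other labels 2. For $m=4$ this is $\mathsf{C}_n$. For $m=5$ and $n=3,4$ it is $\mathsf{H}_n$.

\begin{theorem}\label{thm:B}
Let $P$ be a countably infinite thick projective space of dimension $n-1$. There is a geometry of type $M$ in which the residue of every vertex of type $n$ is isomorphic to the geometry of proper nonempty subspaces of $P$.
\end{theorem}
\proof
Give the subspaces of dimension $k-1$ type $k$, for $1\leq k\leq n-1$. Add a countably infinite set of vertices of type $n$, each incident with all these subspaces. The result is a countable geometry $\Delta$ of type $\mathsf{A}_{n-1}\times\mathsf{A}_1$. One pencil consists of all vertices of type $n$. Any other consists of the subspaces strictly between two subspaces $U\subset W$ whose dimensions differ by 2. It is infinite, and any two of its members have intersection $U$ and span $W$. So (L) holds. Apply Proposition~\ref{prop:edge} with $\{i,j\}=\{n-1,n\}$.
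\qed

As in~\cite{Str:15}, the vertices of types at most $n-2$ are the subspaces of $P$ themselves, and they are incident with every vertex of type $n$. For $n=3$ the plane $P$ need not be Desarguesian.

\section{Geometries of arbitrary type}\label{section:all}
We close with a consequence of Proposition~\ref{prop:edge} that is not needed for the two theorems above.

\subsection{Iterating the construction}
\begin{lemma}\label{lem:iterate}
The geometry $\Gamma$ constructed in Proposition~\ref{prop:edge} satisfies (L).
\end{lemma}
\proof
Every flag of corank 1 meets $B$, so $\pi$ maps each pencil bijectively onto a pencil of $\Delta$. Thus pencils are infinite, and those of types other than $i,j$ are pencils of $\Delta$. Suppose that two pencils $\Gamma_X$ and $\Gamma_Y$ of type $i$ share two vertices. As $B$ has no 4-cycles, $X$ and $Y$ contain the same vertex $x$ of type $j$. Both pencils consist of neighbours of $x$, on which $\pi$ is injective. Their images coincide by (L) for $\Delta$, so they are equal. The same argument applies to type $j$.
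\qed

\subsection{Starting from a building}
We use the following standard facts. For a diagram with all labels in $\{2,3\}$, the split Kac--Moody group over $\mathbb{Q}$ provides a countable building of that type with infinite panels (\cite{Tit:87}, \cite[Chapter~8]{Abr-Bro:08}). The vertices of a thick building form a geometry of the same type, with the same chambers~\cite{Tit:81}.

Let $\delta$ be the Weyl distance of the building, $s$ the generator of type $i$, and $W'$ the subgroup generated by the other generators. Two chambers have the same vertex of type $i$ if and only if their distance lies in $W'$. If $\delta(c,d)=w\in W'$, then replacing $c$ (respectively $d$) by a different $s$-adjacent chamber changes the distance to $sw$ (respectively $ws$). For any chambers $c,d$ there is a chamber $d'$, $s$-adjacent to $d$, with $\delta(c,d')=\delta(c,d)s$. See~\cite[Chapter~5]{Abr-Bro:08}.

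\begin{theorem}\label{thm:C}
For every Coxeter diagram $M$ of finite rank there is a countable geometry of type $M$.
\end{theorem}
\proof
Replace every label of $M$ greater than 3 by 2, and let $\Delta$ be a building of the resulting type as above. We check (L). Let $X,Y$ be flags of cotype $\{i\}$ whose pencils share two vertices $a\neq b$, and write $Xa$ for $X\cup\{a\}$. The elements $w=\delta(Xa,Ya)$ and $w'=\delta(Xb,Yb)$ lie in $W'$, so
\[
sw=\delta(Xb,Ya)=w's .
\]
For any $u\neq a$ in $\Delta_X$ we have $\delta(Xu,Ya)=sw=w's$. Hence $\delta(Xu,Yv)=w'$ for some $v\in\Delta_Y$, and $w'\in W'$ forces $u=v$. So $\Delta_X\subseteq\Delta_Y$, and equality holds by symmetry.

Now restore the labels of $M$ one at a time, using Proposition~\ref{prop:edge} and Lemma~\ref{lem:iterate}.
\qed

\end{document}
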